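\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\Qq{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\Zb{\overline{\Z}_p}
\def\Fb{\overline{\F}_p}
\def\OO{{\mathcal O}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\TT{{\mathcal T}}
\def\mm{{\mathfrak m}}
\def\rb{\bar\rho}
\def\Vb{\overline{V}}
\def\La{L^{\mathrm{alg}}}
\def\Sel{\mathrm{Sel}}
\def\SL{\mathrm{SL}}
\def\Fr{\mathrm{Frob}}
\def\inv{\mathrm{inv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Central values of quadratic twists modulo $p$]{Central values of quadratic twists of newforms of even weight modulo a prescribed prime}
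\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F37, 11F50, 11F80}
\keywords{Quadratic twists, half-integral weight, Jacobi forms, Selmer groups}

\begin{document}

\begin{abstract}
Let $f$ be a newform of weight $2k$ on $\Gamma_0(N)$, and let $p>2k+1$ be a prime not dividing $N$, ordinary or not.
We prove three results, under the conditions on the residual representation of $f$ that occur in the work of Skinner--Urban and Fouquet--Wan.
(i) Infinitely many quadratic twists of $f$ have algebraic central value prime to $p$.
(ii) Such a twist can be found with prescribed local conditions and with discriminant $O(p)$, uniformly in the weight.
(iii) The constant in the Gross--Kohnen--Zagier formula for a normalized Jacobi form is a $p$-adic unit.
The proof compares a Sturm bound in half-integral weight with the variation of the Cassels--Tate pairing in Taylor--Wiles families.
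\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
By a theorem of Waldspurger~\cite{Wa81}, the central values of the quadratic twists of a newform are, up to a common factor,
the squares of the Fourier coefficients of a form of half-integral weight.
Congruences for these coefficients say nothing about the common factor.
Our first aim is to show that a prescribed prime $p$ does not divide it, so that some twist has central value prime to $p$ (Theorem~\ref{thm:main}).

Our second aim is to find such a twist with given local behavior and small discriminant (Theorem~\ref{thm:local}).
The third is to deduce an integral form of Waldspurger's formula for Jacobi forms (Corollary~\ref{cor:jacobi}).

\subsection{Central values modulo $p$}
Throughout, $k\geq 1$ and $p>2k+1$ is a prime. We fix an isomorphism $\C\cong\overline{\Qq}_p$ and write $v$ for the resulting valuation.
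A \textit{unit} is a number of valuation $0$.
Unless stated otherwise, a newform has weight $2k$, trivial character and level prime to $p$.

For a newform $g=\sum a_n(g)e(nz)$, where $e(z):=e^{2\pi i z}$, let $\rho_g$ be its $p$-adic Galois representation.
We normalize it so that its determinant is the cyclotomic character and an arithmetic Frobenius $\Fr_\ell$ has trace $\ell^{1-k}a_\ell(g)$.
Let $\rb_g$ be its reduction over $\Fb$. If $\rb_g$ is irreducible, we put
\begin{equation*}
 \La(g):=\frac{L(g,k)}{(2\pi i)^{k-1}\Omega_g^+}\in\Zb ,
\end{equation*}
where $\Omega_g^\pm$ are the canonical periods (see \S\ref{ss:periods}).
For a fundamental discriminant $D$, let $\chi_D$ be its quadratic character and $g\otimes\chi_D$ the twisted newform.

\begin{problem}\label{prob}
Let $f$ be a newform such that $\rb_f$ is irreducible. Is $\La(f\otimes\chi_D)$ a unit for some $D$?
\end{problem}

For elliptic curves this question goes back to Kolyvagin; see \cite{OS1} and \cite{Pr}.
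Ono--Skinner~\cite{OS1} and Bruinier~\cite{Br} obtained positive answers for $p$ outside a finite set depending on $f$.
Their method starts from one non-zero twisted value, and the primes dividing that value have to be excluded.
Prasanna~\cite{Pr} compared the greatest common divisors of the values in different families of twists of an elliptic curve.
He also proposed to approach the problem through level raising and a conjecture on congruences in half-integral weight.
For certain reducible representations in characteristic $3$, see Vatsal~\cite{Va}.

Our main theorem answers Problem~\ref{prob} at a prescribed prime in every even weight.

\begin{theorem}\label{thm:main}
Let $f$ be a newform of weight $2k$ and level $N$, and let $p>2k+1$ be a prime not dividing $N$.
Assume that $\rb_f$ is irreducible and is ramified at a prime $\ell_0$ with $\ell_0\,\|\,N$.
Unless $k=1$ and $a_p(f)$ is a unit, assume also that $\ell_0\not\equiv-1 \bmod p$.

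Then there are infinitely many fundamental discriminants $D$ such that $\La(f\otimes\chi_D)$ is a unit.
For these $D$ the $p$-primary Bloch--Kato Selmer group of $f\otimes\chi_D$ vanishes.
\end{theorem}

Theorem~\ref{thm:main} is obtained by combining Theorem~\ref{thm:local} below with known cases of the Bloch--Kato formula, which we recall in Theorem~\ref{thm:BK}.
In the ordinary case of weight $2$ the formula is due to Kato, Skinner--Urban and Skinner.
In the other cases it comes from the preprint of Fouquet--Wan~\cite{FW}.
Theorem~\ref{thm:local} does not depend on Theorem~\ref{thm:BK}.

\subsection{Twists with local conditions}
Let $f$ have level $N$ and put $\rb:=\rb_f$. Let $M$ be a multiple of $8N$ which is prime to $p$, and set
\begin{equation*}
 \DD:=\{D\geq 1 \ : \ D \text{ is square-free},\ (D,pM)=1,\ D \text{ is a square modulo } M\}.
\end{equation*}
Each $D\in\DD$ is a square in $\Qq_\ell$ for all $\ell\mid M$. We consider three conditions.
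\begin{itemize}
\item[(Im)] The image of $\rb$ contains a conjugate of $\SL(2,\F_p)$.
\item[(Loc)] For each $\ell\mid N$, either the conductor of $\rb$ has the same $\ell$-part as $N$, or
the restriction of $\rb$ to a decomposition group $G_\ell$ has no trivial Jordan--H\"older factor.
\item[(BK)] Let $g$ be any newform with $\rb_g\cong\rb\otimes\chi_D$ for some $D\in\DD$, whose level has $\ell$-part dividing $N$ for every $\ell\mid N$. Then
\begin{equation*}
 v(\La(g))\leq s(g)+\sum_{\ell\neq p}v(\mathrm{Tam}_\ell(g)).
\end{equation*}
\end{itemize}
Here $s(g)\in[0,\infty]$ is the size of the Selmer group and $\mathrm{Tam}_\ell(g)$ is the Tamagawa factor (see \S\ref{ss:selmer}).
The role of (Loc) is to keep the Tamagawa factors prime to $p$.

\begin{theorem}\label{thm:local}
There is a constant $C(M)$, depending only on $M$, with the following property.
If $f$ has root number $+1$ and satisfies {\rm (Im)}, {\rm (Loc)} and {\rm (BK)},
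then $\La(f\otimes\chi_D)$ is a unit for some $D\in\DD$ with $D\leq C(M)\,p$.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:local} are proved in \S\ref{sec:proofs}.
If there is no prime $\ell_0$ as in Theorem~\ref{thm:main}, for instance in level $1$, our answer to Problem~\ref{prob} remains conditional on (BK).
We do not treat the primes $p\leq 2k+1$.

\subsection{Application to Jacobi forms}
Suppose that $f$ has root number $-1$. By Skoruppa--Zagier~\cite{SZ}, it corresponds to a Jacobi cusp form $\phi$ of weight $k+1$ and index $N$.
Let $\DD^-$ be the set of negative fundamental discriminants which are prime to $2Np$ and are squares modulo $8N$.
For $D=r^2-4Nn\in\DD^-$, let $c_\phi(D)$ be the $(n,r)$-th Fourier coefficient of $\phi$; it depends only on $D$ up to sign.

\begin{cor}\label{cor:jacobi}
Assume that $f$ has root number $-1$ and satisfies {\rm (Loc)} and the hypotheses of Theorem~\ref{thm:BK}.
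Scale $\phi$ so that its coefficients are real algebraic numbers and $\min_{D\in\DD^-}v(c_\phi(D))=0$. Then
\begin{equation*}
 2\,v(c_\phi(D))=v(\La(f\otimes\chi_D))=s(f\otimes\chi_D) \qquad (D\in\DD^-).
\end{equation*}
Moreover, with the Petersson products of \cite{GKZ}, the number
$\Omega_f^-\langle\phi,\phi\rangle/(\pi\langle f,f\rangle)$ is a unit.
\end{cor}

\subsection{Method of proof}
We deform $f$ by allowing ramification at auxiliary primes, as Taylor and Wiles do~\cite{TW}.
For every form $g$ in such a family, the smallest valuation of a twisted central value is attained in one finite set $B\subset\DD$,
which does not depend on the auxiliary primes (Theorem~\ref{thm:sturm}).
Suppose that no twist of $f$ by an element of $B$ has unit central value.
A theorem of Warning then makes all the twisted values of $g$ highly divisible, for a proportion of the family that we can bound from below (Proposition~\ref{prop:warning}).
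By (BK), the Cassels--Tate pairings of all these twists of $g$ degenerate at the same time.
However, the auxiliary primes can be chosen so that the pairings of $t$ given twists vary almost independently.
Then they all degenerate only for a proportion $O(2^{-t})$ of the family (Theorem~\ref{thm:generic}), and we reach a contradiction.

The local computation in \S\ref{ss:lowering} is related to that of Bruinier~\cite{Br}.
The idea of controlling Cassels--Tate pairings by Frobenius elements in nilpotent extensions is familiar from the theory of governing fields; see Smith~\cite{Sm}.

\medskip

Section~\ref{sec:prelim} collects what we need on periods and Selmer groups.
Section~\ref{sec:half} contains the argument in half-integral weight.
The families are introduced in Section~\ref{sec:family}, and the pairing is studied in Section~\ref{sec:CT}.
Section~\ref{sec:proofs} completes the proofs.

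\section{Periods and Selmer groups}\label{sec:prelim}

\subsection{Canonical periods}\label{ss:periods}
Let $\mathcal X$ be the tensor product of $\mathrm{Div}^0(\mathbb P^1(\Qq))$ with the polynomials of degree at most $2k-2$ over $\Z_p$.
It is spanned by symbols $P\{r,s\}$. For a cusp form $g$ of weight $2k$ we put
\begin{equation*}
 [g,P\{r,s\}]:=2\pi i\int_r^s g(z)P(z)\,dz .
\end{equation*}
Let $\mathcal X^\pm$ be the eigenspaces of $P(z)\{r,s\}\mapsto(-1)^{k-1}P(-z)\{-r,-s\}$,
and let $\PP^\pm(g)$ be the $\Zb$-module generated by $[g,\mathcal X^\pm]$.
It is finitely generated, hence principal. For an eigenform with irreducible residual representation, a generator $\Omega_g^\pm$ is a \textit{canonical period} (cf.~\cite{Va}).
Note that $z^{k-1}\{0,\infty\}\in\mathcal X^+$ and
\begin{equation}\label{id:mellin}
 [g,z^{k-1}\{0,\infty\}]=\pm(k-1)!\,(2\pi i)^{1-k}L(g,k).
\end{equation}

Let $b$ be prime to $p$, and let $\varepsilon:\Z/b\Z\to\Zb$ satisfy $\varepsilon(-n)=\delta\varepsilon(n)$ with $\delta=\pm1$. Then
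\begin{equation}\label{id:twist}
 g_\varepsilon:=\sum_n\varepsilon(n)a_n(g)e(nz)=\sum_{a \bmod b}\hat\varepsilon(a)\,g\!\left(z+\frac ab\right)
\end{equation}
with $\hat\varepsilon(a)=b^{-1}\sum_{n}\varepsilon(n)e(-an/b)\in\Zb$. From this and a change of variables we get
\begin{equation}\label{id:incl}
 \PP^\pm(g_\varepsilon)\subset\PP^{\pm\delta}(g),\qquad \PP^\pm(g(bz))=\PP^\pm(g).
\end{equation}
We write $g^{(b)}$ for $g_\varepsilon$ when $\varepsilon$ is the trivial character modulo $b$.

\begin{lemma}\label{lem:ihara}
Let $f$ be a newform of level $N$ with $\rb_f$ irreducible. If $(b,Np)=1$, then $\PP^\pm(f^{(b)})=\PP^\pm(f)$.
In particular, $\PP^+(f\otimes\chi_D)=\PP^{\mathrm{sgn}\,D}(f)$ if $(D,Np)=1$.
\end{lemma}
\begin{proof}
We remove the prime factors of $b$ one at a time.
Suppose that $g=f^{(b')}$, of level $N'$, satisfies $\PP^\pm(g)=\PP^\pm(f)$, and let $\ell\nmid N'p$.
The reduction $\varphi$ of $[g,\cdot\,]/\Omega_f^\pm$ on $\mathcal X^\pm$ is a non-zero, non-Eisenstein modular symbol for $\Gamma_0(N')$.
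If $\PP^\pm(g^{(\ell)})\neq\PP^\pm(g)$, then (\ref{id:twist}) shows that $\varphi$ is the average of its translates by the numbers $a/\ell$.
Thus $\varphi$ is invariant under $\left(\begin{smallmatrix}1&1/\ell\\0&1\end{smallmatrix}\right)$.
This matrix and $\Gamma_0(N'\ell)$ generate $\gamma^{-1}\Gamma_0(N')\gamma$, where $\gamma=\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$.
So $\varphi$ lies in the images of both degeneracy maps from level $N'$ to level $N'\ell$.
This contradicts Ihara's lemma (\cite{Ri} for $k=1$, \cite{Di} in general).
The last assertion follows from (\ref{id:incl}), since twisting $f$ twice by $\chi_D$ gives $f^{(|D|)}$.
\end{proof}

\subsection{Selmer groups}\label{ss:selmer}
Let $g$ be a newform with $\rb_g$ irreducible.
Let $\OO_g$ be the ring of integers of a finite extension of $\Qq_p$ containing its coefficients, with uniformizer $\varpi$.
Let $\TT$ be a stable $\OO_g$-lattice in $\rho_g$. We denote by
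\begin{equation*}
 \Sel(g)\subset H^1(\Qq,\TT\otimes\Qq_p/\Z_p)
\end{equation*}
the Selmer group of Bloch--Kato~\cite{BK}, and by $\mathrm{Tam}_\ell(g)$ a generator of the Tamagawa ideal.
We put $s(g):=v(\varpi)\cdot\mathrm{length}\,\Sel(g)$. This does not depend on the choice of $\OO_g$.

Since $\rb_g$ is irreducible, $\Sel(g)[\varpi^n]$ is the group of classes in $H^1(\Qq,\TT/\varpi^n)$ which lie in the image of $H^1_f(\Qq_\ell,\TT)$ for all $\ell$.
Flach~\cite{Fl} defined an alternating $\OO_g$-bilinear pairing on $\Sel(g)$, the \textit{Cassels--Tate pairing}, whose kernel is the divisible part. Hence
\begin{equation}\label{id:structure}
 \Sel(g)\cong(\OO_g\otimes\Qq_p/\Z_p)^{e}\oplus Y\oplus Y
\end{equation}
with $e\geq0$ and $Y$ finite. By Kato~\cite[Thm.~14.2]{Kato}, $e=0$ if $L(g,k)\neq0$.

\begin{theorem}[\cite{Kato,SU,Sk,FW}]\label{thm:BK}
Let $g$ be a newform such that $\rb_g$ is irreducible and is ramified at a prime $\ell_0$ exactly dividing the level.
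Unless $k=1$ and $a_p(g)$ is a unit, assume that $a_{\ell_0}(g)=-\ell_0^{k-1}$ and $\ell_0\not\equiv-1\bmod p$. Then
\begin{equation*}
 v(\La(g))=s(g)+\sum_{\ell\neq p}v(\mathrm{Tam}_\ell(g)),
\end{equation*}
where both sides may be infinite.
\end{theorem}

For $k=1$ and $a_p(g)$ a unit, this is \cite[Thm.~B]{Sk}.
In the remaining cases, $\rb_g|_{G_p}$ is irreducible, or else the ratio of its two characters on inertia is the $(2k-1)$-th power of the cyclotomic character, with $3\leq 2k-1\leq p-4$.
So this ratio is neither trivial nor cyclotomic, and the main theorem of \cite{FW} gives Kato's main conjecture for $g$.
The formula is its specialization to the central point \cite[\S14]{Kato}.
No factor at $p$ appears because $p>2k$; see \cite[\S4]{BK} and \cite[\S4]{DSW}.

\subsection{Residual Selmer groups}
From now on $f$, $N$, $M$ and $\DD$ are as in Theorem~\ref{thm:local}, and we assume (Im) and (Loc).
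Let $\F_0$ be the field generated by the traces of $\rb$, and let $\Vb$ be a model of $\rb$ over $\F_0$.
For $D\in\DD$ let
\begin{equation*}
 \Sigma_D\subset H^1(\Qq,\Vb\otimes\chi_D)
\end{equation*}
be the $\F_0$-space of classes which are unramified at every $\ell\neq p$ and are Fontaine--Laffaille extensions at $p$.

\begin{lemma}\label{lem:residual}
Let $Q$ be a square-free product of primes $q\nmid pM$ such that $\rb(\Fr_q)$ has order $3$ and determinant $1$.
Let $g$ be a newform of level dividing $NQ^2$ with $\rb_g\cong\rb$, and let $D\in\DD$ be prime to $Q$.
Then the Tamagawa factors of $g\otimes\chi_D$ are units, and
\begin{equation*}
 \Sel(g\otimes\chi_D)[\varpi]=\Sigma_D\otimes_{\F_0}\OO_g/\varpi .
\end{equation*}
\end{lemma}
\begin{proof}
We compare the local conditions. Nothing needs to be shown at primes not dividing $pNQD$.
Suppose that $\ell\mid QD$, or that $\ell\mid N$ falls under the second alternative of (Loc).
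Then $H^0(\Qq_\ell,\Vb\otimes\chi_D)=0$. By duality and the Euler characteristic formula, all local cohomology groups vanish.

Under the first alternative of (Loc), $\rho_g$ and $\rb$ have the same conductor at $\ell$, so their inertia invariants have the same dimension.
Then the Tamagawa factor is a unit, and $H^1_f(\Qq_\ell,\TT)$ is the unramified subgroup \cite[Lemma~1.3.5]{Ru}.
It maps onto the unramified subgroup modulo $\varpi$.
At $p$ the assertion is \cite[Lemmas~4.4 and 4.5]{BK}, which apply because $2k-1\leq p-2$.
\end{proof}

\section{Modular forms of half-integral weight}\label{sec:half}
The aim of this section is the following theorem. The point is that the set $B$ does not depend on $Q$.

\begin{theorem}\label{thm:sturm}
There is a multiple $M_1$ of $M$, depending only on $M$ and having the same prime factors, for which the following holds. Put
\begin{equation*}
 n_0:=p\,[\SL(2,\Z):\Gamma_1(M_1)],\qquad B:=\{D\in\DD \ : \ D\leq n_0\}.
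\end{equation*}
Let $Q$ be a square-free product of primes $q\equiv1\bmod p$, $q\nmid M$, modulo which $1,\dots,n_0$ are non-zero squares.
Let $g$ be a newform of level dividing $NQ^2$. Assume that its local component at each $q\mid Q$ is a principal series $\pi(\mu_q,\mu_q^{-1})$, where
\begin{equation}\label{id:mu}
 \mu_q|_{\Z_q^\times}\text{ has $p$-power order and }\mu_q(q)^2\text{ has order $3$ in }\Fb^\times .
\end{equation}
If $D\in\DD$ is a non-zero square modulo every $q\mid Q$, then
\begin{equation*}
 v(L(g\otimes\chi_D,k))\ \geq\ \min_{D'\in B}v(L(g\otimes\chi_{D'},k)).
\end{equation*}
\end{theorem}

Theorem~\ref{thm:sturm} will follow from Lemmas~\ref{lem:h}, \ref{lem:local} and \ref{lem:sturm}.
We may assume that $L(g\otimes\chi_D,k)\neq0$.

\subsection{Waldspurger's theorems}
Let $\tilde G$ be the metaplectic double cover of $\SL(2)$.
Let $\psi$ be the character of $\mathbb A/\Qq$ with $\psi_\infty(x)=e(x)$, and put $\psi^D(x):=\psi(Dx)$. We write
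\begin{equation*}
 n(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
 \bar n(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
 w:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation*}
Let $\pi$ be the automorphic representation of $g$, and let $\tilde\pi$ be the theta lift of $\pi\otimes\chi_D$ with respect to $\psi^D$.
We use the following results.
\begin{itemize}
\item[(W1)] (\cite{Wa80,Wa91}) The representation $\tilde\pi$ is non-zero, irreducible and cuspidal, and $\tilde\pi_\infty$ is holomorphic of weight $k+\frac12$.
Its $\psi^D$-th Fourier coefficient is non-zero and is a product of local Whittaker functionals, which are unique up to scalars.
The component $\tilde\pi_\ell$ depends only on $\pi_\ell$ and on the square class of $D$ in $\Qq_\ell$.
If $\pi_\ell=\pi(\mu,\mu^{-1})$, then $\tilde\pi_\ell$ is induced from $\mu\gamma_\psi$.
Here the genuine character $\gamma_\psi$ takes values in the fourth roots of unity and is unramified for odd $\ell$.
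\item[(W2)] (\cite[Cor.~2]{Wa81}) Let $\sum c(n)e(nz)$ be a cusp form of weight $k+\frac12$ on some $\Gamma_0(N')$ with character,
having the Hecke eigenvalues of $\tilde\pi$ at almost all primes.
If $D,D'\in\DD$ are prime to $N'$ and $D/D'$ is a square in $\Qq_\ell$ for all $\ell\mid N'$, then
\begin{equation*}
 c(D)^2L(g\otimes\chi_{D'},k)=u\,c(D')^2L(g\otimes\chi_D,k),
\end{equation*}
where $u$ is $(D/D')^{k-1/2}$ times a root of unity. In particular, $u$ is a unit.
\end{itemize}

For an odd prime $q$ we view $K:=\SL(2,\Z_q)$ as a subgroup of $\tilde G(\Qq_q)$ by means of its splitting.
Let $I\subset K$ be the subgroup of matrices that are upper triangular modulo $q$. We put
\begin{equation*}
 U:=\sum_{x\bmod q^2}n(x)\,\tilde t ,
\end{equation*}
where $\tilde t$ is a lift of $\mathrm{diag}(q,q^{-1})$.

\begin{lemma}\label{lem:h}
For a suitable $M_1$ depending only on $M$, the representation $\tilde\pi$ contains a form $h=\sum c(n)e(nz)$ on $\Gamma_0(M_1Q)$ with character such that:
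\begin{itemize}
\item[(i)] $c(D)\neq0$, and $c(n)=0$ unless $n$ is the square of a unit modulo $M$;
\item[(ii)] for $q\mid Q$, the group $I$ acts on $h$ by a character of $p$-power order, and $Uh=\epsilon q\mu_q(q)^{-1}h$ with $\epsilon^4=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We choose a pure tensor on which no local Whittaker functional vanishes.
At infinity we take a lowest weight vector. At $\ell\nmid MQ$ we take the spherical vector, which is allowed since $\ell^2\nmid D$.

Suppose that $\ell\mid MQ$ and that $\pi_\ell=\pi(\mu,\mu^{-1})$.
Let $\varphi$ be the vector in the induced model which is supported on the cosets of the elements $wn(x)$, $x\in\Z_\ell$, and equals $1$ at these elements.
Its Jacquet integral is $1$. It is fixed by a principal congruence subgroup whose level depends only on $\ell$ and the conductor of $\mu$.
For $\ell=q$, it is an eigenvector of $I$ with character given by $\mu_q|_{\Z_q^\times}$.
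Furthermore, $(\tilde t\varphi)(wn(x))$ equals $\epsilon q\mu_q(q)^{-1}$ for $x\in q^2\Z_q$ and vanishes otherwise. This gives (ii).

For $\ell\mid M$, only finitely many discrete series representations of $\mathrm{PGL}(2,\Qq_\ell)$ have conductor dividing $M$.
For each of them we fix a vector in $\tilde\pi_\ell$ with non-zero $\psi$-Whittaker value.
Since $D$ is the square of an $\ell$-adic unit, a translate by a diagonal element over $\Z_\ell$ serves for $\psi^D$.

We obtain a form on $\Gamma(M')\cap\Gamma_1(Q)$ with non-zero $D$-th coefficient, where $M'$ depends only on $M$.
We discard the terms with non-integral exponent and pass to a component with character whose $D$-th coefficient is non-zero.
Then we keep only the exponents that are squares of units modulo $M$.
The last step is a combination of twists by real characters, so it preserves the character and leads to level $M_1Q$ with $M_1=M'M^2$ \cite[Lemma~3.6]{Sh}.
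All three operations are linear combinations of elements of $\tilde G$ at the primes dividing $M$, so they preserve (ii).
\end{proof}

\subsection{Removing the auxiliary primes}\label{ss:lowering}

\begin{lemma}\label{lem:local}
Let $q\equiv1\bmod p$ be a prime. Let $y\neq0$ be an $I$-fixed vector in a smooth genuine representation of $\tilde G(\Qq_q)$ over $\Fb$.
Assume that $Uy=\beta y$ with $\beta\neq0$ and $\beta^4\neq1$, and put $y_0:=\sum_{\gamma\in K/I}\gamma y$.
\begin{itemize}
\item[(i)] We have $y_0\neq0$.
\item[(ii)] If $W$ is a $\psi_q^n$-Whittaker functional with $n\in\Z_q^\times$ and $W(y)=0$, then $W(y_0)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K'$ be the other maximal compact subgroup containing $I$, and put $w':=\left(\begin{smallmatrix}0&-1/q\\q&0\end{smallmatrix}\right)\in K'$.
The cover also splits over $K'$. The two splittings differ on $I$ by a character $\nu$ of $\F_q^\times$ with $\nu^2=1$.
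On $I$-fixed vectors we have the operators
\begin{equation*}
 T_0:=\sum_{x\bmod q}n(x)w,\qquad T_1:=\sum_{x\bmod q}\bar n(qx)w' .
\end{equation*}
They are the standard generators of the Hecke algebras of $\SL(2,\F_q)$ for the characters $1$ and $\nu$ of a Borel subgroup. Hence
\begin{equation*}
 T_0^2=q+(q-1)T_0,\qquad T_1^2=\pm q\pm\Bigl(\sum_{x\in\F_q^\times}\nu(x)\Bigr)T_1 .
\end{equation*}
In characteristic $p$ these relations read $T_0^2=1$ and $T_1^2=\pm1$.
Since $ww'=-\mathrm{diag}(q,q^{-1})$, we have $T_0T_1y=\pm Uy$. Therefore
\begin{equation}\label{id:T0T1}
 T_1y=\pm\beta\,T_0y .
\end{equation}
If $y_0=y+T_0y$ were zero, then $T_1y=\pm\beta y$, and so $\beta^2=\pm1$. This proves (i).

The vector $w'y$ is fixed by $n(q^{-1}\Z_q)$, on which $\psi_q^n$ is non-trivial. Thus $W(w'y)=0$.
For $x\not\equiv0$, the element $\bar n(qx)w'$ lies in $n(q^{-1}\Z_q)I$.
It follows that $W(T_1y)$ is a multiple of $W(y)$, and (ii) follows from (\ref{id:T0T1}).
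\end{proof}

\subsection{A Sturm bound}
Let $\mathcal S$ be the module of cusp forms of weight $k+\frac12$, on principal congruence subgroups of level prime to $p$, whose Fourier coefficients lie in $\Zb$.
It is stable under $\tilde G(\Qq_\ell)$ for $\ell\neq p$.
Indeed, by strong approximation an element of this group acts on a given form as an element of $\SL(2,\Z_{(p)})$ does, up to a root of unity.
The latter is the product of a matrix in $\SL(2,\Z)$ and an upper triangular matrix with unit diagonal.
For $\SL(2,\Z)$ we apply the $q$-expansion principle \cite[\S1.6]{Katz73} to the square of the form, and then use Gauss's lemma, which applies because denominators are bounded.
We write $\bar h$ for the reduction over $\Fb$ of the Fourier expansion of $h\in\mathcal S$.

The next lemma is a variant of Sturm's theorem~\cite{St}.

\begin{lemma}\label{lem:sturm}
Let $h_0\in\mathcal S$. Assume that $\bar h_0$ is non-zero and invariant under $\Gamma_1(M_1)$.
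Then its $n$-th coefficient is non-zero for some $n\leq n_0$ with $p\nmid n$.
\end{lemma}
\begin{proof}
Let $'$ denote $(2\pi i)^{-1}d/dz$. This operator is injective on modular forms modulo $p$ of weight between $1$ and $p-2$ \cite{Katz77}.
Since $\bar h_0^2$ has weight $2k+1\leq p-2$, we have $\bar h_0'\neq0$.

Let $E\equiv1\bmod p$ be the Eisenstein series of level $1$ and weight $p-1$. The Rankin--Cohen bracket
\begin{equation*}
 F:=\left(k+\tfrac12\right)h_0E'-(p-1)h_0'E
\end{equation*}
has weight $\kappa:=k+p+\frac32$, and $F|\gamma\equiv(h_0|\gamma)'$ for all $\gamma\in\SL(2,\Z)$.
Let $n$ be the order of $\bar F=\bar h_0'$. Then $p\nmid n$, and the $n$-th coefficient of $\bar h_0$ is non-zero.

Choose a principal congruence subgroup $\Gamma\subset\Gamma_1(M_1)$ of level prime to $p$ fixing $h_0$.
The product of the forms $(F|\gamma)^8$ over $\Gamma\backslash\SL(2,\Z)$ has level $1$ and weight $8\kappa[\SL(2,\Z):\Gamma]$.
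Its reduction is non-zero by the $q$-expansion principle, and has order at least $8n[\Gamma_1(M_1):\Gamma]$.
This order is at most one twelfth of the weight. Hence $n\leq\frac{\kappa}{12}[\SL(2,\Z):\Gamma_1(M_1)]\leq n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sturm}]
Scale the form $h$ of Lemma~\ref{lem:h} so that $h\in\mathcal S$ and $\bar h\neq0$.
By (\ref{id:mu}), for each $q\mid Q$ the vector $\bar h$ is fixed by $I$, and its $U$-eigenvalue has order divisible by $3$.
We apply Lemma~\ref{lem:local}~(i) at the primes $q\mid Q$ in turn.
This gives $h_0\in\mathcal S$ such that $\bar h_0$ is non-zero and is fixed by $\SL(2,\Z_q)$ for all $q\mid Q$, hence by $\Gamma_1(M_1)$.
The operators used commute with $\tilde G(\Qq_\ell)$ for $\ell\mid M$, so the exponents of $\bar h_0$ are still squares of units modulo $M$.

Let $n$ be as in Lemma~\ref{lem:sturm}. It is prime to $Q$, so $c(n)$ is a unit by Lemma~\ref{lem:local}~(ii).
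Write $n=D'j^2$ with $D'$ square-free. Then $D'\in B$, and $j$ is prime to $pMQ$.
The form $h$ is an eigenform of $T(\ell^2)$ for $\ell\mid j$, with integral eigenvalues, so $c(n)\in c(D')\Zb$.
Thus $c(D')$ is a unit. Both $D$ and $D'$ are squares in $\Qq_\ell$ for all $\ell\mid MQ$, and (W2) gives
\begin{equation*}
 v(L(g\otimes\chi_D,k))=2v(c(D))+v(L(g\otimes\chi_{D'},k))\geq v(L(g\otimes\chi_{D'},k)). \qedhere
\end{equation*}
\end{proof}

\section{Taylor--Wiles families}\label{sec:family}

\subsection{Hecke algebras}
Fix $\alpha\in\Fb^\times$ of order $3$. Let $\F$ be a finite field containing $\alpha$ and the reductions of all $a_n(f)$, and let $\OO:=W(\F)$.
Put $r_0:=\dim S_{2k}(\Gamma_0(N))$.

\begin{df}
A square-free integer $Q$ prime to $pM$ is \textit{auxiliary of depth $m\geq1$} if, for every prime $q\mid Q$,
we have $q\equiv1\bmod p^m$, the element $\rb(\Fr_q)$ has order $3$, and $1,\dots,n_0$ are non-zero squares modulo $q$.
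\end{df}

For such $Q$, the eigenvalues of $\rb(\Fr_q)$ are $\alpha^{\pm1}$.
Let $\Delta$ be the product over $q\mid Q$ of the quotients of $(\Z/q\Z)^\times$ of order $p^m$, with generators $\gamma_q$.
Fix a primitive $p^m$-th root of unity $\zeta$ and put
\begin{equation*}
 \lambda:=\zeta-1 .
\end{equation*}
The characters of $\Delta$ are given by $\chi(\gamma_q)=\zeta^{a_q}$ with $a=(a_q)\in\prod_q\Z/p^m\Z$.

Let $\Gamma$ be the kernel of $\Gamma_0(NQ)\to\Delta$.
Let $f_Q$ be the eigenform of level $NQ$ attached to $f$ whose $U_q$-eigenvalues reduce to $\alpha$.
It defines a maximal ideal $\mm$ in the $\OO$-algebra generated by all Hecke and diamond operators on $S_{2k}(\Gamma)$.
Let $\T$ be the localization at $\mm$. We make it an $\OO[\Delta]$-algebra by $[d]\mapsto\langle d\rangle^{-1/2}$, which makes sense as $|\Delta|$ is odd.
Let $H$ be the localization at $\mm$ of the plus part of the coinvariants $(\mathcal X\otimes\OO)_\Gamma$.

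The following lemma is standard (cf.~\cite{TW,DFG}).

\begin{lemma}\label{lem:free}
The module $H$ is free of rank one over $\T$, and $\T$ is free over $\OO[\Delta]$ of some rank $r$ with $1\leq r\leq r_0$.
\end{lemma}
\begin{proof}
Since $p\geq5$ and $\mm$ is not Eisenstein, the functor
\begin{equation*}
 A\mapsto H^1(\Gamma_0(NQ),\mathrm{Sym}^{2k-2}\otimes A)_\mm
\end{equation*}
is exact on finitely generated $\OO[\Delta]$-modules.
By Shapiro's lemma and Poincar\'e duality, $H$ is therefore free over $\OO[\Delta]$, and it is a faithful $\T$-module.
It is a quotient of the corresponding module for $\Gamma_1(NQ)$, which is cyclic by the multiplicity one theorem \cite[Thm.~2.1]{FJ}. Thus $H\cong\T$.

The rank $r$ is the dimension of $S_{2k}(\Gamma_0(NQ))_\mm$.
Forms that are new at $q$ do not contribute, since they satisfy $U_q^2\equiv1$.
The two eigenvalues of $U_q$ attached to a form of level prime to $q$ have product $\equiv1$, so at most one of them reduces to $\alpha$. Hence $r\leq r_0$.
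\end{proof}

An \textit{eigenform over $\chi$} is the normalized eigenform $g'$ attached to a homomorphism $\T\to\Zb$ extending $\chi$.
It has character $\chi^{-2}$. We always denote by $g$ the newform attached to $g'\otimes\chi$.
It has trivial character and level dividing $NQ^2$, and $\rb_g\cong\rb$.
We take for $\OO_g$ the ring of integers of the field generated by the eigenvalues of $g'$ over $\OO[\zeta][1/p]$.
Its rank over $\OO[\zeta]$ is at most $r_0$.

At $q\mid Q$ the local component of $g'$ has conductor at most $q$.
It is not special, because $a_q(g')^2\not\equiv1$.
So it is a principal series with an unramified character corresponding to $a_q(g')$.
It follows that $g$ satisfies (\ref{id:mu}). It also follows that $\rho_g|_{G_q}$ is a direct sum of two characters over $\OO_g$.
Inertia acts by $\chi$ on the line where $\Fr_q\equiv\alpha$, and by $\chi^{-1}$ on the other line.

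\subsection{Central values in the family}

\begin{lemma}\label{lem:L}
For $D\in\DD$ prime to $Q$ there is $\LL_D\in\T$ with the following properties. Here $g'$ is any eigenform over a character of $\Delta$.
\begin{itemize}
\item[(i)] $\LL_D(g')$ is a unit multiple of $L(g\otimes\chi_D,k)/((2\pi i)^{k-1}\Omega_{g'}^+)$.
\item[(ii)] $v(\LL_D(g'))\leq v(\La(g\otimes\chi_D))$.
\item[(iii)] $\LL_D\in\T^\times$ if and only if $\La(f\otimes\chi_D)$ is a unit.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x_0$ generate $H$, so that we may take $\Omega_{g'}^+=[g',x_0]$. Put $b:=QD$ and define $\LL_D$ by
\begin{equation*}
 \LL_D\,x_0=\sum_{d\in(\Z/b\Z)^\times}\chi_D(d)\,[d]^{-1}\left(z-\frac db\right)^{k-1}\left\{\frac db,\infty\right\}.
\end{equation*}
We pair this with $g'$ and use (\ref{id:mellin}).
The result is $(2\pi i)^{1-k}L(g\otimes\chi_D,k)$, multiplied by $\pm(k-1)!$, a root of unity, a Gauss sum of conductor prime to $p$, and some local factors.
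At a prime $q$ where $\chi$ is unramified, these factors are congruent to $\pm(1\pm\alpha^{\pm1})$, so they are units.
At $\ell\mid N$ there is no factor under the first alternative of (Loc), since $g'$ is then new at $\ell$.
Otherwise the factors have the form $1-\beta\ell^{-k}$, where $\beta$ is a reciprocal root of the Euler polynomial of $g$.
If one of them were not a unit, then $\rb|_{G_\ell}$ would have the cyclotomic character as a constituent, and hence also the trivial character.
This is excluded by (Loc), and (i) follows.

We have $f_Q^{(b)}=f^{(b)}$, and so $\PP^+(f^{(b)})\subset\PP^+(f_Q)\subset\PP^+(f)$ by (\ref{id:incl}).
By Lemma~\ref{lem:ihara}, these modules are all equal to $\PP^+(f\otimes\chi_D)$.
Taking $g'=f_Q$ in (i), we get (iii).

Let $\varepsilon$ be $\chi$, viewed as a character modulo $b$.
The functionals $[g',\cdot\,]/\Omega^+_{g'}$ and $[f_Q,\cdot\,]/\Omega^+_{f_Q}$ have proportional non-zero reductions, as both factor through the line $H/\mm H$.
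Moreover, $\varepsilon$ is congruent to the trivial character.
By (\ref{id:twist}), the equality $\PP^+(f_Q^{(b)})=\PP^+(f_Q)$ therefore implies $\PP^+(g'_\varepsilon)=\PP^+(g')$.
The form $g'_{\varepsilon\chi_D}$ is an integral combination of forms $(g\otimes\chi_D)(jz)$ with $p\nmid j$. Hence
\begin{equation*}
 \PP^+(g')=\PP^+(g'_\varepsilon)\subset\PP^+(g'_{\varepsilon\chi_D})\subset\PP^+(g\otimes\chi_D),
\end{equation*}
which gives (ii).
\end{proof}

\begin{prop}\label{prop:warning}
Suppose that $\La(f\otimes\chi_D)$ is a non-unit for all $D\in B$.
Then there is a constant $c_1$, depending only on $f$, $p$ and $M$, with the following property.
Let $d\geq1$ be an integer, and let $Q$ be auxiliary of depth $m$, where $p^{m-1}>r_0d$.
Then, for a proportion at least $p^{-c_1d^2}$ of the characters $\chi$ of $\Delta$, there is an eigenform $g'$ over $\chi$ such that
\begin{equation*}
 v(\La(g\otimes\chi_D))>d\,v(\lambda)
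\end{equation*}
for all $D\in\DD$ that are non-zero squares modulo every $q\mid Q$.
\end{prop}
\begin{proof}
Take indeterminates $X_D$ for $D\in B$ and write
\begin{equation*}
 \mathrm{Norm}_{\T/\OO[\Delta]}\Bigl(\sum_{D\in B}X_D\LL_D\Bigr)=\sum_\nu G_\nu X^\nu .
\end{equation*}
There are at most $(r_0+1)^{|B|}$ coefficients $G_\nu$.
They lie in the maximal ideal of $\OO[\Delta]$, because $\LL_D\in\mm$ by Lemma~\ref{lem:L}~(iii).

Put $s:=r_0d+1$. By the choice of $m$ we have $\OO[\zeta]/\lambda^s=\F[\lambda]/\lambda^s$.
Write $a_q=\sum_{j<m}a_{qj}p^j$ with $0\leq a_{qj}<p$, and regard the digits as elements of $\F_p$. Then
\begin{equation*}
 \chi(\gamma_q)\equiv\prod_{j<m}\ \sum_{i<p}\binom{a_{qj}}{i}\lambda^{ip^j} \mod \lambda^s .
\end{equation*}
Hence the coefficient of $\lambda^n$ in $\chi(G_\nu)$ is a polynomial of degree at most $n$ in the digits.
So the conditions
\begin{equation}\label{id:small}
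 \chi(G_\nu)\equiv0 \mod \lambda^s\quad\text{for all }\nu
\end{equation}
form a system of polynomial equations over $\F_p$ whose degrees add up to at most $c_1d^2$.
The trivial character is a solution.
By Warning's second theorem~\cite{Warning}, the solutions make up a proportion at least $p^{-c_1d^2}$ of all characters.

Let $\chi$ satisfy (\ref{id:small}).
The polynomial $\sum\chi(G_\nu)X^\nu$ is a product of $r$ linear forms $\sum X_D\LL_D(g')$, with $g'$ over $\chi$.
By Gauss's lemma, one of these $g'$ satisfies $v(\LL_D(g'))>d\,v(\lambda)$ for all $D\in B$.
Theorem~\ref{thm:sturm} and Lemma~\ref{lem:L}~(i) extend this inequality to all $D$ in the statement.
We conclude by Lemma~\ref{lem:L}~(ii).
\end{proof}

\section{Variation of the Cassels--Tate pairing}\label{sec:CT}
We now prove an estimate in the opposite direction.

\begin{theorem}\label{thm:generic}
There is a constant $c_2$, depending only on $f$ and $p$, with the following property.
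Let $D_1,\dots,D_t\in\DD$ be distinct, with all $\dim\Sigma_{D_i}$ even, and let $m\geq1$.
Then there is an auxiliary $Q$ of depth $m$ such that:
\begin{itemize}
\item[(i)] every $D_i$ is a non-zero square modulo every $q\mid Q$;
\item[(ii)] the proportion of characters of $\Delta$ over which there is an eigenform $g'$ with
$\lambda\cdot\Sel(g\otimes\chi_{D_i})\neq0$ for all $i$ is at most $c_22^{-t}$.
\end{itemize}
\end{theorem}

We write $\Vb_i:=\Vb\otimes\chi_{D_i}$ and $\Sigma_i:=\Sigma_{D_i}$. Let $S$ be the set of primes dividing $Np$.
The determinant gives an alternating pairing $\langle\ ,\ \rangle$ on $\Vb$, and on each $\Vb_i$, with values in $\F_0(1)$.
We denote the coboundary by $\partial$.

\subsection{Alternating forms}\label{ss:alt}
Fix $g'$ and $i$, and put
\begin{equation*}
 \Sel:=\Sel(g\otimes\chi_{D_i}),\qquad \F':=\OO_g/\varpi,\qquad X:=(\TT\otimes\chi_{D_i})/\lambda\varpi .
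\end{equation*}
Division by $\lambda$ identifies $\lambda X$ with $\Vb_i\otimes\F'$.
For $x\in\Sel[\lambda]\subset H^1(\Qq,X/\lambda X)$, let $\bar x\in\Sel[\varpi]=\Sigma_i\otimes\F'$ be its reduction.
Inside $\Sel$, this is $(\lambda/\varpi)x$. Let $U_i$ be the space of all such $\bar x$.

We recall from \cite{Fl} how to compute the pairing of $x\in\Sel[\lambda]$ with $y\in\Sel[\varpi]$.
Represent both by cocycles, and lift $x$ to a cochain $\tilde x$ with values in $X$.
Since $H^3(\Qq,\mu_p)=0$, there is a $2$-cochain $\epsilon$ with $\partial\epsilon=\partial\tilde x\cup y$.
For each prime $\ell$, choose a cocycle $x_\ell$ on $G_\ell$ with values in $X$ which lifts $x$ and satisfies the local condition.
Up to a non-zero constant factor, the pairing is
\begin{equation}\label{id:CT}
 \beta_i(x,y)=\sum_\ell\inv_\ell\bigl((\tilde x-x_\ell)\cup y-\epsilon\bigr)\in\F' .
\end{equation}

\begin{lemma}\label{lem:U}
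The space $U_i$ has even dimension, and $(\bar x,y)\mapsto\beta_i(x,y)$ is a well-defined alternating form on $U_i$.
This form is degenerate if $\lambda\cdot\Sel\neq0$.
\end{lemma}
\begin{proof}
By (\ref{id:structure}), $\dim U_i\equiv e\equiv\dim\Sigma_i\bmod2$.
Write $(\ ,\ )$ for the Cassels--Tate pairing and put $\mu:=\lambda/\varpi$.
For $x,x'\in\Sel[\lambda]$ we have $(x,\mu x')=(\mu x,x')$ and $(x,\mu x)=0$. This gives the second assertion.
If $\lambda\cdot\Sel\neq0$, choose $x'\in\Sel$ with annihilator $(\lambda\varpi)$ and put $x:=\varpi x'$.
Then $\bar x\neq0$, and $x$ is orthogonal to $\Sel[\varpi]$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $U\subset\Sigma_i\otimes\F'$ have even dimension, let $\beta$ be an alternating form on $U$, and let $c\in\F'^\times$.
Then $\beta+c\,b|_U$ is degenerate for at most one half of the alternating forms $b$ on $\Sigma_i$.
\end{lemma}
\begin{proof}
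Choose a basis of $\Sigma_i$, and a basis of $U$ in reduced echelon form with set of pivots $J$. Let $|J|=2u$.
Fix the entries of $b$ outside $J\times J$.
The Gram matrix of $\beta+c\,b|_U$ is then a fixed alternating matrix plus $c$ times a uniformly random alternating matrix over $\F_0$.
Its first row vanishes with probability at most $p^{1-2u}$.
If this row has a non-zero entry in column $j$, we also fix row $j$.
The Schur complement is then a random matrix of the same kind, of size $2u-2$.
By induction, the probability of degeneracy is at most $p^{-1}+p^{-3}+\cdots<\frac12$.
\end{proof}

\subsection{Choice of the auxiliary primes}
Let $A$ be the module of endomorphisms of $\Vb$ of trace zero, and put $A^\vee:=\mathrm{Hom}_{\F_0}(A,\F_0(1))$.
For $u,u'\in\Vb_i$ we define $u\cdot u'\in A^\vee$ by $Z\mapsto\langle Zu,u'\rangle$. This product is symmetric.

Let $K_1:=\Qq(\sqrt{D_1},\dots,\sqrt{D_t})$.
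Let $G'$ be the Galois group over $\Qq$ of the maximal extension of $K_1$ unramified outside $S$ and infinity.
The degree of $K_1$ is prime to $p$, so
\begin{equation*}
 H^2(G',A^\vee)=H^2_{\text{\rm\'et}}(\OO_{K_1}[1/Np],A^\vee)^{\mathrm{Gal}(K_1/\Qq)}=H^2_{\text{\rm\'et}}(\Z[1/Np],A^\vee).
\end{equation*}
Thus the dimension $c_0$ of this space does not depend on the $D_i$.

Since $\SL(2,\F_p)$ is perfect, (Im) provides $\sigma\in G_\Qq$ which fixes $\Qq^{\mathrm{ab}}$ and for which $\rb(\sigma)$ has order $3$. We put
\begin{equation*}
 Z_0:=\rb(\sigma)-\rb(\sigma)^{-1}\in A .
\end{equation*}
Every class in $\Sigma_i$ contains a unique cocycle $x$ with $x(\sigma)=0$, because $\rb(\sigma)-1$ is invertible.
We always use these cocycles. They factor through $G'$.

Let $\EE$ be the space of antisymmetric tensors in $\bigoplus_i\Sigma_i\otimes\Sigma_i$.
Its dual $\EE^*$ is the space of $t$-tuples of alternating forms on the $\Sigma_i$.
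For $\xi=\sum x\otimes y\in\EE$, the product above gives a cocycle
\begin{equation*}
 c_\xi:=\sum x\cup y\in Z^2(G',A^\vee).
\end{equation*}
The $\xi$ for which $c_\xi$ is a coboundary form a subspace $\EE_0$ of codimension at most $c_0$.
For $\xi\in\EE_0$ we choose cochains $\kappa_\xi$ on $G'$, depending linearly on $\xi$, with $\partial\kappa_\xi=c_\xi$.
We fix a generator of $\mu_p$ in order to identify $\F_0(1)$ with $\F_0$.

\begin{lemma}\label{lem:cheb}
Let $b\in\EE_0^*$. There are infinitely many auxiliary primes $q$ of depth $m$, split in $K_1$, such that for a suitable decomposition group $G_q$:
\begin{itemize}
\item[(i)] $\rb(\Fr_q)=\rb(\sigma)$, and the cocycles in all $\Sigma_i$ vanish on $G_q$;
\item[(ii)] $\kappa_\xi(\Fr_q)(Z_0)=b(\xi)$ for all $\xi\in\EE_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H_0$ be the kernel of $\rb$ on the absolute Galois group of $\Qq^{\mathrm{ab}}$. We claim that the evaluation map
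\begin{equation}\label{id:eval}
 H_0\to\bigoplus_i\mathrm{Hom}_{\F_0}(\Sigma_i,\Vb_i)
\end{equation}
is surjective. The $\Vb_i$ are simple $\F_p[G_\Qq]$-modules with endomorphism field $\F_0$.
They are pairwise non-isomorphic, because they ramify at different sets of primes.
So if (\ref{id:eval}) were not surjective, a non-zero class in some $\Sigma_i$ would vanish on $H_0$.
But $G_\Qq/H_0$ has a central element acting by $-1$ on $\Vb_i$, so $H^1(G_\Qq/H_0,\Vb_i)=0$. This proves the claim.

The cocycles in the $\Sigma_i$ vanish on the commutator subgroup $H_1$ of $H_0$. Hence $\kappa_\xi$ is a homomorphism on $H_1$, and
\begin{equation*}
 \kappa_\xi(\sigma\tau)(Z_0)=\kappa_\xi(\sigma)(Z_0)+\kappa_\xi(\tau)(Z_0)\qquad(\tau\in H_1).
\end{equation*}
For $\tau_1,\tau_2\in H_0$, the relation $\partial\kappa_\xi=c_\xi$ gives
\begin{equation*}
 \kappa_\xi([\tau_1,\tau_2])=c_\xi(\tau_2,\tau_1)-c_\xi(\tau_1,\tau_2).
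\end{equation*}
Fix bases of the $\Sigma_i$. The tensors $x\otimes y-y\otimes x$, for pairs $x,y$ in the same basis, form a basis of $\EE$.
Given such a pair and $u,u'\in\Vb_i$, the claim lets us choose $\tau_1,\tau_2$ with $x(\tau_1)=u$ and $y(\tau_2)=u'$,
all other values of basis elements at $\tau_1,\tau_2$ being zero.
Then $\kappa_\xi([\tau_1,\tau_2])(Z_0)$ is $-2\langle Z_0u,u'\rangle$ times the corresponding coordinate of $\xi$.
Since $Z_0$ is invertible, this scalar is arbitrary in $\F_0$.
So there is $\tau\in H_1$ with $\kappa_\xi(\sigma\tau)(Z_0)=b(\xi)$ for all $\xi\in\EE_0$.

The element $\sigma\tau$ fixes $\mu_{p^m}$ and all square roots of integers, and all our cocycles vanish at it.
The lemma now follows from Chebotarev's theorem.
\end{proof}

Let $Q$ be a product of distinct primes given by Lemma~\ref{lem:cheb}, one for each member $b_q$ of an $\F_p$-basis of $\EE_0^*$.
Then $Q$ is auxiliary of depth $m$ and satisfies Theorem~\ref{thm:generic}~(i).

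\subsection{Comparison of two members of the family}
Let $g'$ be an eigenform over $\chi$, and put $R:=\OO_g/\lambda\varpi$. Then $|R|\leq|\F|^{2r_0}$.
Choose a basis of $\TT$ in which $\rho_g$ reduces to a fixed matrix form of $\rb$ over $\F_0$. The \textit{type} of $g'$ consists of:
\begin{itemize}
\item[$\cdot$] the $\OO$-algebra $R$ with its element $\lambda$, identified with a fixed representative of its isomorphism class;
\item[$\cdot$] the homomorphism $\rho_g:G_\Qq\to\mathrm{GL}(2,R/\lambda)$;
\item[$\cdot$] for each $\ell\in S$, the homomorphism $\rho_g:G_\ell\to\mathrm{GL}(2,R)$, together with the local Selmer conditions over $R$ for it and for its unramified quadratic twist.
\end{itemize}
Since $\chi\equiv1\bmod\lambda$, the representation $\rho_g\bmod\lambda$ is unramified outside $S$.
By the Hermite--Minkowski theorem and the finite generation of the groups $G_\ell$,
the number of types is bounded in terms of $f$ and $p$.
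The groups $\Sel(g\otimes\chi_{D_i})[\lambda]$, and hence the spaces $U_i$, depend only on the type.
Indeed, at a prime outside $S$ the local condition is the unramified one, or else the local cohomology vanishes.

\begin{lemma}\label{lem:variation}
There are $u_q\in\F_p^\times$ with the following property.
Let two eigenforms of the same type lie over the characters with exponents $a$ and $a'$, and let $\beta_i$ and $\beta_i'$ be their forms on $U_i$.
Then there is $\Phi=(\Phi_i)\in\EE^*\otimes\F'$ such that $\beta_i'-\beta_i=\Phi_i|_{U_i}$ for all $i$, and
\begin{equation*}
 \Phi|_{\EE_0}=\frac1{\alpha-\alpha^{-1}}\sum_{q\mid Q}(a'_q-a_q)\,u_qb_q .
\end{equation*}
\end{lemma}
\begin{proof}
Let $\rho$ and $\rho'$ be the two representations over $R$.
They agree modulo $\lambda$ and have the same determinant, so $\rho'=(1+\lambda z)\rho$ for a cocycle $z$ with values in $A\otimes\F'$.
This cocycle vanishes on $G_\ell$ for $\ell\in S$, and it is unramified at the primes not dividing $pNQ$.
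Let $\tau_q$ be an element of inertia at $q$ that maps to $\gamma_q$.
Since $\zeta^{a_q}=1+a_q\lambda$ in $R$, the description of $\rho_g|_{G_q}$ in \S\ref{sec:family} gives
\begin{equation}\label{id:residue}
 z(\tau_q)=\frac{a_q'-a_q}{\alpha-\alpha^{-1}}\,Z_0 .
\end{equation}

For $\ell\nmid pNQ$, let $\overline G_\ell$ be the quotient of $G_\ell$ by the part of inertia that fixes $K_1$.
It is an extension of $\hat\Z$ by a group of order at most $2$, so its second cohomology with coefficients in finite $p$-torsion modules vanishes.
For $x\in\Sigma_i\otimes\F'$ we may therefore choose, linearly in $x$, a cochain $w_\ell$ on $\overline G_\ell$ with $\partial w_\ell=z\cup x$.
For $\ell\mid pNQ$ the product $z\cup x$ vanishes on $G_\ell$, and we put $w_\ell:=0$.
For $y\in\Sigma_i\otimes\F'$, choose a global cochain $\eta$ with $\partial\eta=z\cup x\cup y$ and set
\begin{equation*}
 \Psi_i(x,y):=\sum_\ell\inv_\ell(w_\ell\cup y-\eta).
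\end{equation*}
By global reciprocity this does not depend on $\eta$, and it is bilinear.

When $\rho$ is replaced by $\rho'$, the coboundary of $\tilde x$ changes by $\lambda\,z\cup\bar x$.
So in (\ref{id:CT}) we may keep $\tilde x$, and replace $x_\ell$ by $x_\ell-\lambda w_\ell$ and $\epsilon$ by $\epsilon+\eta$.
The new local cocycles satisfy the local conditions.
For $\ell\in S$ this holds because the types agree. For $\ell\mid QD_i$ there is no condition, and at the remaining primes the cocycles are unramified.
It follows that $\beta_i'-\beta_i=\Psi_i|_{U_i}$.
The left-hand side is alternating, so we may take for $\Phi_i$ the alternating part of $\Psi_i$.

Let $\xi=\sum x\otimes y\in\EE_0$. To compute $\Phi(\xi)$ we may use $-z\cup\kappa_\xi$ for the sum of the cochains $\eta$. Thus
\begin{equation*}
 \Phi(\xi)=\sum_\ell\inv_\ell\Bigl(\sum w_\ell\cup y+z\cup\kappa_\xi\Bigr).
\end{equation*}
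For $\ell\in S$ the cocycle in brackets is zero.
For $\ell\nmid pNQ$ it is inflated from $\overline G_\ell$, so its invariant is zero.
For $\ell=q\mid Q$, the restriction of $\kappa_\xi$ to $G_q$ is an unramified cocycle, since $c_\xi$ vanishes there.
The formula for the tame local pairing then gives
\begin{equation*}
 \inv_q(z\cup\kappa_\xi)=u_q\,\kappa_\xi(\Fr_q)(z(\tau_q)),
\end{equation*}
where $u_q\in\F_p^\times$ depends only on the choices of $\tau_q$ and of the generator of $\mu_p$.
We conclude by (\ref{id:residue}) and Lemma~\ref{lem:cheb}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For each character counted in (ii), choose one eigenform with the stated property.
We bound the number of classes $a\bmod p$ that occur for a given type.
Fix one of the chosen eigenforms of this type, and compare every other one with it by Lemma~\ref{lem:variation}.

Let $\EE_1$ be a complement of $\EE_0$ in $\EE$. There are at most $|\F'|^{c_0}$ possibilities for $\Phi|_{\EE_1}$, and we fix one of them. Then
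\begin{equation*}
 \Phi=\Phi^{(1)}+(\alpha-\alpha^{-1})^{-1}b(a),
\end{equation*}
where $\Phi^{(1)}$ is fixed and $b(a)\in\EE^*$ vanishes on $\EE_1$.
The $u_qb_q$ form an $\F_p$-basis of $\EE_0^*$, so $b(a)$ determines $a\bmod p$.

By Lemma~\ref{lem:U}, the $t$ forms $\beta_i+\Phi_i|_{U_i}$ are all degenerate.
By Lemma~\ref{lem:random}, this leaves at most
\begin{equation*}
 2^{-t}|\EE^*|\leq2^{-t}|\F_0|^{c_0}|\EE_0^*|
\end{equation*}
possibilities for $b(a)$. The total number of classes $a\bmod p$ is $|\EE_0^*|$.
Summing over the boundedly many types and values of $\Phi|_{\EE_1}$, we obtain (ii).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:local}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:local}}
We first need enough twists to which Theorem~\ref{thm:generic} applies.

\begin{lemma}\label{lem:many}
Assume that $f$ has root number $+1$. For large $X$ there are $\gg X/\log X$ elements $D\leq X$ of $\DD$ such that $\dim\Sigma_D$ is even.
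Moreover, $\dim\Sigma_D\ll\log X$ for all $D\leq X$ in $\DD$.
\end{lemma}
\begin{proof}
By Friedberg--Hoffstein~\cite{FH}, there is $D_1>1$ in $\DD$ with $L(f\otimes\chi_{D_1},k)\neq0$.
Let $h$ be the form of Lemma~\ref{lem:h} for $g=f$, $Q=1$ and $D_1$.
The forms with the same level, character, Hecke eigenvalues and condition on the exponents make up a space defined over $\overline\Qq$.
So we may assume that the coefficients of $h$ are integers of a number field, with $c(D_1)\neq0$.
The Fundamental Lemma of Ono--Skinner~\cite{OS2} states that such an eigenform, having a non-zero coefficient at one square-free index $>1$ prime to the level,
has non-zero coefficients at $\gg X/\log X$ square-free indices up to $X$.
We apply it to $h^{(p)}$ and obtain $\gg X/\log X$ elements $D\leq X$ of $\DD$ with $c(D)\neq0$.
For these, $L(f\otimes\chi_D,k)\neq0$ by (W2).
By Kato's theorem, (\ref{id:structure}) and Lemma~\ref{lem:residual}, the dimension of $\Sigma_D$ is even.

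Let $L$ be the field cut out by $\rb$ and $\chi_D$.
As in the proof of Lemma~\ref{lem:cheb}, restriction embeds $\Sigma_D$ in the group of homomorphisms $G_L\to\Vb$ that are unramified outside $S$.
By class field theory, this group has dimension $O(1+\log h_L)$, where $h_L$ is the class number.
The field $L$ has bounded degree and discriminant $O(D^{O(1)})$, so $\log h_L\ll\log X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We take $C(M):=[\SL(2,\Z):\Gamma_1(M_1)]$, so that $n_0=C(M)p$.
Suppose that $\La(f\otimes\chi_D)$ is a non-unit for all $D\in B$.

Let $X$ be large. By Lemma~\ref{lem:many}, there are distinct $D_1,\dots,D_t\in\DD$ and an integer $d\geq1$ with
\begin{equation*}
 t\gg X/\log X,\qquad d\ll\log X,
\end{equation*}
such that each $\dim\Sigma_{D_i}$ is even and at most $d$.
Choose $m$ with $p^{m-1}>r_0d$, and let $Q$ be given by Theorem~\ref{thm:generic}.

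Let $g'$ be one of the eigenforms given by Proposition~\ref{prop:warning}.
By (BK) and Lemma~\ref{lem:residual}, we have $s(g\otimes\chi_{D_i})>d\,v(\lambda)$ for every $i$.
On the other hand, $\Sel(g\otimes\chi_{D_i})[\varpi]$ has dimension at most $d$.
Hence $\lambda$ does not annihilate $\Sel(g\otimes\chi_{D_i})$.
Comparing Proposition~\ref{prop:warning} with Theorem~\ref{thm:generic}, we get
\begin{equation*}
 p^{-c_1d^2}\leq c_2\,2^{-t}.
\end{equation*}
This is false for large $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:jacobi}}

\begin{lemma}\label{lem:hyp}
If $f$ satisfies the hypotheses of Theorem~\ref{thm:BK}, then it satisfies {\rm (Im)} and {\rm (BK)}.
\end{lemma}
\begin{proof}
Inertia at $\ell_0$ gives an element of order $p$ in the irreducible image of $\rb$. So (Im) follows from Dickson's classification.

Let $g$ be as in (BK). Then $\rb_g|_{G_{\ell_0}}\cong\rb|_{G_{\ell_0}}$ is ramified, so $\ell_0$ exactly divides the level of $g$.
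The sign $\ell_0^{1-k}a_{\ell_0}(g)$ is the eigenvalue of Frobenius on the inertia coinvariants of $\rb_g$, so it is the same as for $f$.
Finally, $a_p(g)$ is a unit if and only if $\rb_g|_{G_p}$ is reducible, and so if and only if $a_p(f)$ is a unit.
Thus Theorem~\ref{thm:BK} applies to $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $\ell\mid N$ with $\ell\neq\ell_0$, the group $G_\ell$ has at least four characters of order dividing $2$,
and at most two of them occur in $\rb|_{G_\ell}$. We choose one that does not occur.
At $\ell_0$ we choose the unramified character of order dividing $2$ which turns $a_{\ell_0}(f)$ into $-\ell_0^{k-1}$.
There are fundamental discriminants $D_0$ of both signs, prime to $p$ and of arbitrarily large absolute value, such that $\chi_{D_0}$ has these local components.
With the local components at $N$ fixed, the root number of $f\otimes\chi_{D_0}$ is a constant times $\mathrm{sgn}\,D_0$.
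We choose the sign so that the root number is $+1$.

The form $f_0:=f\otimes\chi_{D_0}$ satisfies the first alternative of (Loc) at $\ell_0$, and the second at all other primes dividing its level.
It satisfies (Im) and (BK) by Lemma~\ref{lem:hyp}.
Theorem~\ref{thm:local} gives a discriminant $D$ prime to $pND_0$ such that $\La(f\otimes\chi_{D_0D})$ is a unit.
Since $|D_0|$ is arbitrarily large, we obtain infinitely many twists.
Their Selmer groups vanish by Theorem~\ref{thm:BK}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jacobi}]
For $D_0\in\DD^-$, the form $f\otimes\chi_{D_0}$ has root number $+1$ and satisfies (Loc) and the hypotheses of Theorem~\ref{thm:BK}.
Its Tamagawa factors are units by Lemma~\ref{lem:residual}, so $v(\La(f\otimes\chi_{D_0}))=s(f\otimes\chi_{D_0})$.
By Lemma~\ref{lem:hyp} and Theorem~\ref{thm:local}, applied to one such form,
\begin{equation}\label{id:min}
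 \min_{D\in\DD^-}v(\La(f\otimes\chi_D))=0 .
\end{equation}

The formula of Gross--Kohnen--Zagier \cite[\S II.4]{GKZ} reads
\begin{equation*}
 \frac{c_\phi(D)^2}{\langle\phi,\phi\rangle}
 =\frac{(k-1)!\,|D|^{k-1/2}}{2^{2k-1}\pi^kN^{k-1}}\cdot\frac{L(f\otimes\chi_D,k)}{\langle f,f\rangle}.
\end{equation*}
Together with Lemma~\ref{lem:ihara}, it gives
\begin{equation*}
 2v(c_\phi(D))=v(\La(f\otimes\chi_D))+v\!\left(\frac{\Omega_f^-\langle\phi,\phi\rangle}{\pi\langle f,f\rangle}\right)\qquad(D\in\DD^-).
\end{equation*}
Taking the minimum over $\DD^-$ and using (\ref{id:min}), we see that the last term is zero.
\end{proof}

\begin{thebibliography}{D-S-W 03}
\bibitem[B-K 90]{BK}
S.~Bloch and K.~Kato: $L$-functions and Tamagawa numbers of motives,
{\it The Grothendieck Festschrift I}, Progr. Math. {\bf 86} (1990), 333--400.
\bibitem[Br 99]{Br}
J.~H.~Bruinier: Nonvanishing modulo $\ell$ of Fourier coefficients of half-integral weight modular forms,
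{\it Duke Math. J.} {\bf 98} (1999), 595--611.
\bibitem[Di 91]{Di}
F.~Diamond: Congruence primes for cusp forms of weight $k\geq2$,
{\it Ast\'erisque} {\bf 196--197} (1991), 205--213.
\bibitem[D-F-G 04]{DFG}
F.~Diamond, M.~Flach and L.~Guo: The Tamagawa number conjecture of adjoint motives of modular forms,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 37} (2004), 663--727.
\bibitem[D-S-W 03]{DSW}
N.~Dummigan, W.~Stein and M.~Watkins: Constructing elements in Shafarevich--Tate groups of modular motives,
{\it London Math. Soc. Lecture Note Ser.} {\bf 303} (2003), 91--118.
\bibitem[F-J 95]{FJ}
G.~Faltings and B.~Jordan: Crystalline cohomology and $\mathrm{GL}(2,\Qq)$,
{\it Israel J. Math.} {\bf 90} (1995), 1--66.
\bibitem[Fl 90]{Fl}
M.~Flach: A generalisation of the Cassels--Tate pairing,
{\it J. Reine Angew. Math.} {\bf 412} (1990), 113--127.
\bibitem[F-W 21]{FW}
O.~Fouquet and X.~Wan: The Iwasawa main conjecture for universal families of modular motives,
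Preprint (2021) arXiv:2107.13726.
\bibitem[F-H 95]{FH}
S.~Friedberg and J.~Hoffstein: Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$,
{\it Ann. of Math.} {\bf 142} (1995), 385--423.
\bibitem[G-K-Z 87]{GKZ}
B.~Gross, W.~Kohnen and D.~Zagier: Heegner points and derivatives of $L$-series II,
{\it Math. Ann.} {\bf 278} (1987), 497--562.
\bibitem[Kato 04]{Kato}
K.~Kato: $p$-adic Hodge theory and values of zeta functions of modular forms,
{\it Ast\'erisque} {\bf 295} (2004), 117--290.
\bibitem[Katz 73]{Katz73}
N.~Katz: $p$-adic properties of modular schemes and modular forms,
{\it Lecture Notes in Math.} {\bf 350} (1973), 69--190.
\bibitem[Katz 77]{Katz77}
N.~Katz: A result on modular forms in characteristic $p$,
{\it Lecture Notes in Math.} {\bf 601} (1977), 53--61.
\bibitem[O-S 98a]{OS1}
K.~Ono and C.~Skinner: Fourier coefficients of half-integral weight modular forms modulo $\ell$,
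{\it Ann. of Math.} {\bf 147} (1998), 453--470.
\bibitem[O-S 98b]{OS2}
K.~Ono and C.~Skinner: Non-vanishing of quadratic twists of modular $L$-functions,
{\it Invent. Math.} {\bf 134} (1998), 651--660.
\bibitem[Pr 10]{Pr}
K.~Prasanna: On $p$-adic properties of central $L$-values of quadratic twists of an elliptic curve,
{\it Canad. J. Math.} {\bf 62} (2010), 400--414.
\bibitem[Ri 84]{Ri}
K.~Ribet: Congruence relations between modular forms,
{\it Proc. Int. Congress of Mathematicians (Warsaw, 1983)}, PWN (1984), 503--514.
\bibitem[Ru 00]{Ru}
K.~Rubin: Euler systems, {\it Ann. of Math. Stud.} {\bf 147}, Princeton Univ. Press (2000).
\bibitem[Sh 73]{Sh}
G.~Shimura: On modular forms of half integral weight,
{\it Ann. of Math.} {\bf 97} (1973), 440--481.
\bibitem[Sk 16]{Sk}
C.~Skinner: Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$,
{\it Pacific J. Math.} {\bf 283} (2016), 171--200.
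\bibitem[S-U 14]{SU}
C.~Skinner and E.~Urban: The Iwasawa main conjectures for $\mathrm{GL}_2$,
{\it Invent. Math.} {\bf 195} (2014), 1--277.
\bibitem[S-Z 88]{SZ}
N.-P.~Skoruppa and D.~Zagier: Jacobi forms and a certain space of modular forms,
{\it Invent. Math.} {\bf 94} (1988), 113--146.
\bibitem[Sm 16]{Sm}
A.~Smith: Governing fields and statistics for $4$-Selmer groups and $8$-class groups,
Preprint (2016) arXiv:1607.07860.
\bibitem[St 87]{St}
J.~Sturm: On the congruence of modular forms,
{\it Lecture Notes in Math.} {\bf 1240} (1987), 275--280.
\bibitem[T-W 95]{TW}
R.~Taylor and A.~Wiles: Ring-theoretic properties of certain Hecke algebras,
{\it Ann. of Math.} {\bf 141} (1995), 553--572.
\bibitem[Va 99]{Va}
V.~Vatsal: Canonical periods and congruence formulae,
{\it Duke Math. J.} {\bf 98} (1999), 397--419.
\bibitem[Wa 80]{Wa80}
J.-L.~Waldspurger: Correspondance de Shimura,
{\it J. Math. Pures Appl.} {\bf 59} (1980), 1--132.
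\bibitem[Wa 81]{Wa81}
J.-L.~Waldspurger: Sur les coefficients de Fourier des formes modulaires de poids demi-entier,
{\it J. Math. Pures Appl.} {\bf 60} (1981), 375--484.
\bibitem[Wa 91]{Wa91}
J.-L.~Waldspurger: Correspondances de Shimura et quaternions,
{\it Forum Math.} {\bf 3} (1991), 219--307.
\bibitem[War 35]{Warning}
E.~Warning: Bemerkung zur vorstehenden Arbeit von Herrn Chevalley,
{\it Abh. Math. Sem. Univ. Hamburg} {\bf 11} (1935), 76--83.
\end{thebibliography}
\end{document}
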